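\documentclass[a4paper,10pt]{article}
\usepackage[a4paper, total={15cm, 23.7cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\def\cp{\mathrm{cap}\,}
\def\dist{\mathrm{dist}}

\begin{document}
\title{On maximisers for the product of torsional rigidity and Newtonian capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that the product of torsional rigidity and Newtonian capacity has a maximiser among convex sets of given measure in $\R^4$. We also prove that, in every dimension $d\ge3$, a maximiser which is either strictly convex or of class $C^{1,1}$ is a ball. This rests on a sharp inequality between the torsion function $u$ inside a set and the equilibrium potential $v$ outside it, which gives $|\nabla u||\nabla v|\le(d-2)/d$ on the boundary. Finally, balls are the only maximisers among convex sets which nearly fill an ellipsoid.
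\end{abstract}

\section{Introduction \label{sec1}}

Among sets of given measure the ball has the largest torsional rigidity and the smallest Newtonian capacity \cite{PSZ}. The two factors in the product of these quantities therefore compete. One is determined by the interior of the set and the other by its exterior, and symmetrisation does not decide between them.

Let $\Om\subset\R^d,\,d\ge3$, be non-empty, open and bounded. Its torsion function $u\in H_0^1(\Om)$ solves $-\Delta u=1$, and is extended by $0$. Its equilibrium potential $v$ equals $1$ on $\overline\Om$, is harmonic elsewhere, and vanishes at infinity. We put
\begin{equation*}
T(\Om)=\int u=\int|\nabla u|^2,\qquad \cp(\overline\Om)=\int|\nabla v|^2,\qquad
G(\Om)=\frac{T(\Om)\cp(\overline\Om)}{|\Om|^2}.
\end{equation*}
The functional $G$ is invariant under similarities, and $G(B_1)=(d-2)/(d+2)$, where $B_r$ is a ball of radius $r$. Van den Berg and Buttazzo \cite{vdBB} introduced the problem
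\begin{equation}\label{e1}
\mathfrak g_d=\sup\{G(\Om):\Om\subset\R^d\textup{ non-empty, open, bounded and convex}\}.
\end{equation}
They showed that $\mathfrak g_d$ is finite, and that it is attained if $d=3$.

Van den Berg and Malchiodi \cite{vdBM} studied the case $d\ge4$. They proved that the three shortest axes remain comparable along a maximising sequence. For $d=4$ this leaves one direction in which compactness can be lost, and existence remained open. They also showed that the ball is optimal among ellipsoids, and conjectured that it is a maximiser of \eqref{e1}. As a first test they asked whether it is optimal among convex sets which nearly fill an ellipsoid.

Later work has mostly concerned functionals with a power of the perimeter in the denominator \cite{vdB,vdBG}. Existence for \eqref{e1} with $d>3$ is stated as an open problem in \cite{vdB}. The upper bound for the capacity in \cite{vdB}, combined with the sharp Makai inequality \cite{AGS,PP}, gives $\mathfrak g_d\le\frac{2d}{d+1}G(B_1)$. For the planar analogue, with logarithmic capacity, Ziener \cite{Z} recently proved existence of a maximiser, by showing that thin sets do worse than the disc.

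\medskip

Our results are as follows.

\medskip

In Section \ref{sec2} we show that \eqref{e1} has a maximiser for $d=4$ (Theorem \ref{the1}). More generally, the four shortest axes remain comparable along a maximising sequence in any dimension $d\ge4$. For $d=3$ the functional tends to $0$ on elongated sets. For $d=4$ it does not, and the limit is a second variational problem whose value is not known. We do not compute that value. We show instead that every limiting configuration is strictly improved by giving it a large but finite length.

In Section \ref{sec3} we compare $u$ and $v$ pointwise (Theorem \ref{the2}). No convexity is needed. The resulting boundary inequality
\begin{equation}\label{e2}
|\nabla u|\,|\nabla v|\le\frac{d-2}{d}
\end{equation}
is an equality for balls.

In Section \ref{sec4} we use \eqref{e2} to identify all regular maximisers (Theorem \ref{the3}). In every dimension, a maximiser of \eqref{e1} which is not a ball has a boundary which is not of class $C^{1,1}$, and a part of that boundary with positive area is covered by line segments. Thus for $d=3$ and $d=4$ the conjecture of \cite{vdBM} is equivalent to the regularity of one maximiser. We also show that a smooth critical set with connected boundary, convex or not, is either a ball or strictly worse than a ball.

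In Section \ref{sec5} we answer the question of \cite{vdBM} on sets close to an ellipsoid in the affirmative, for all $d\ge3$ (Theorem \ref{the4}).

We do not settle the conjecture itself, since we cannot exclude singular maximisers. Nor do we prove existence for $d\ge5$.

\medskip

We end this section with some standard facts. Torsion and capacity are monotone under inclusion, and homogeneous of degrees $d+2$ and $d-2$. Hence they are continuous for the Hausdorff metric on convex bodies, that is, on compact convex sets with interior points. For a convex body $K$ we write $T(K)$ and $G(K)$ for the values on its interior. We use the variational principles
\begin{equation}\label{e3}
T(\Om)=\sup_{\phi\in H_0^1(\Om)}\int\big(2\phi-|\nabla\phi|^2\big),\qquad
\cp(K)=\inf_{\phi\in C_c^\infty,\ \phi\ge1\text{ on }K}\int|\nabla\phi|^2.
\end{equation}

By John's theorem an open, bounded, convex set satisfies $d^{-1}E\subset\Om\subset E$, after a translation, for some centred ellipsoid $E$. We denote the semi-axes of $E$ by $b_1\ge\dots\ge b_d$. The proof of Theorem 1 in \cite{vdBM} gives
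\begin{equation}\label{e4}
G(\Om)\le\frac{2^{d/2}d^{2d+1}}{d-2}\,G(B_1)\bigg(\log\bigg(1+\frac{b_{d-2}^2}{b_d^2}\bigg)\bigg)^{-1}.
\end{equation}

If $\partial\Om$ is Lipschitz, then $\nu$ denotes its outward unit normal and $\sigma$ its surface measure. The gradients $\nabla u$ and $\nabla v$ have non-tangential limits $\sigma$-almost everywhere, from inside and from outside respectively. These limits are parallel to $\nu$ and lie in $L^2(\sigma)$. The measure $|\nabla v|\sigma$ is the equilibrium measure $-\Delta v$, and
\begin{equation}\label{e5}
\int_{\partial\Om}|\nabla u|\,d\sigma=|\Om|,\qquad\int_{\partial\Om}|\nabla v|\,d\sigma=\cp(\overline\Om).
\end{equation}
Harmonic measure and $\sigma$ have the same null sets. See \cite{D,J1,CF}. The letter $C$ denotes constants which may change from line to line, and $\omega_d=|B_1|$.

\section{Existence of a maximiser \label{sec2}}

\begin{theorem}\label{the1}
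\begin{enumerate}
\item[\textup{(i)}] Let $d\ge4$. There exist $\eta_d>0$ and $C_d<\infty$ such that every open, bounded, convex set $\Om\subset\R^d$ with $G(\Om)\ge\mathfrak g_d-\eta_d$ satisfies $b_{d-3}\le C_db_d$.
\item[\textup{(ii)}] If $d=4$, then \eqref{e1} has a maximiser. After translations and dilations, every maximising sequence has a subsequence which converges to a maximiser in the Hausdorff metric.
\end{enumerate}
\end{theorem}

Put $k=d-3$, and write the points of $\R^d$ as $(x,y)\in\R^3\times\R^k$. Let $K\subset\R^d$ be a convex body, let $D$ be the interior of its projection on $\R^k$, and let $K_y=\{x:(x,y)\in K\}$. For $y\in D$ let $t(y)$ and $c(y)$ be the torsion and the capacity of $K_y$ in $\R^3$. Put $t=c=0$ outside $D$. Both functions are bounded, and continuous on $D$. Define
\begin{equation*}
\mathcal T(K)=\int t,\qquad\mathcal C(K)=\int c,\qquad\mathcal G(K)=\frac{\mathcal T(K)\mathcal C(K)}{|K|^2}.
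\end{equation*}
For a positive diagonal $k\times k$ matrix $A$ let $K^A=\{(x,Ay):(x,y)\in K\}$. If $A$ is $L$ times the identity we write $K^L$.

\begin{lemma}\label{lem1}
If the convex bodies $K_n$ converge to a convex body $K$, and if $\|A_n^{-1}\|\to0$, then
\begin{equation*}
\limsup_{n\to\infty}G(K_n^{A_n})\le\mathcal G(K).
\end{equation*}
\end{lemma}
\begin{proof}
Assume that $0$ is an interior point of $K$. For each $\lambda>1$ we have $K_n\subset\lambda K$ for large $n$. Moreover $|K_n|\to|K|$, and $\mathcal T$ and $\mathcal C$ are homogeneous. By monotonicity it suffices to prove that
\begin{equation}\label{e6}
T(K^{A_n})\le\mathcal T(K)\det A_n,\qquad\cp(K^{A_n})\le(\mathcal C(K)+o(1))\det A_n.
\end{equation}
The first inequality follows by discarding the derivatives in $y$ in \eqref{e3}.

For the second, fix $\lambda>1$ and $\varepsilon>0$. For $z\in\overline D$ choose $\phi_z\in C_c^\infty(\R^3)$ with $\phi_z\ge1$ near $K_z$ and $\int|\nabla\phi_z|^2\le\cp(K_z)+\varepsilon$. There is a neighbourhood $U_z\subset\lambda D$ of $z$ such that $\phi_z\ge1$ on $K_y$ and $K_z\subset(\lambda K)_y$ for all $y\in U_z$. Choose finitely many $z_j$, and non-negative $\chi_j\in C_c^\infty(U_{z_j})$ with $\sum\chi_j\le1$ and with equality on $\overline D$. Then $\phi(x,y)=\sum\chi_j(y)\phi_{z_j}(x)$ is at least $1$ on $K$, and by convexity of the square
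\begin{equation*}
\int|\nabla_x\phi|^2\le\mathcal C(\lambda K)+\varepsilon|\lambda D|.
\end{equation*}
The test function $\phi(x,A_n^{-1}y)$ gives
\begin{equation*}
\frac{\cp(K^{A_n})}{\det A_n}\le\int|\nabla_x\phi|^2+\|A_n^{-1}\|^2\int|\nabla_y\phi|^2.
\end{equation*}
Letting $n\to\infty$, and then $\varepsilon\downarrow0$ and $\lambda\downarrow1$, proves \eqref{e6}.
\end{proof}

\begin{lemma}\label{lem2}
For every convex body $K\subset\R^d$ we have $G(K^L)>\mathcal G(K)$ for all sufficiently large $L$.
\end{lemma}
\begin{proof}
Write $\mathcal T=\mathcal T(K)$, $\mathcal C=\mathcal C(K)$ and $\delta(y)=\dist(y,\partial D)$. Constants in this proof may depend on $K$.

(a) \emph{The gain in capacity.} For $y\in D$ let $\mu_y$ be the equilibrium measure of $K_y$. It depends weakly continuously on $y$, and its mass and its energy both equal $c(y)$. Let $\mu$ be the measure $\mu_{y/L}(dx)\,dy$ on $K^L$. Its mass is $L^k\mathcal C$, and its Fourier transform is $\hat\mu(\xi,\eta)=L^km(\xi,L\eta)$, where
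\begin{equation*}
m(\xi,\eta)=\int_De^{-iy\cdot\eta}\hat\mu_y(\xi)\,dy.
\end{equation*}
The function $m$ is continuous, and $m(0,\eta)=\hat c(\eta)$. Plancherel's theorem in the variable $y$ gives
\begin{equation*}
(2\pi)^{-d}\iint\frac{|m(\xi,\eta)|^2}{|\xi|^2}\,d\xi\,d\eta=\int_Dc(y)\,dy=\mathcal C.
\end{equation*}
Hence the energy of $\mu$ in $\R^d$ is
\begin{equation*}
W=(2\pi)^{-d}L^k\iint\frac{|m(\xi,\eta)|^2}{|\xi|^2+L^{-2}|\eta|^2}\,d\xi\,d\eta=L^k\Big(\mathcal C-\frac{J_L}{L}\Big),
\end{equation*}
where, after replacing $\xi$ by $\xi/L$,
\begin{equation*}
J_L=(2\pi)^{-d}\iint|m(\xi/L,\eta)|^2\frac{|\eta|^2}{|\xi|^2(|\xi|^2+|\eta|^2)}\,d\xi\,d\eta.
\end{equation*}
If $\phi\in C_c^\infty(\R^d)$ and $\phi\ge1$ on $K^L$, then $L^k\mathcal C\le\int\phi\,d\mu\le W^{1/2}\|\nabla\phi\|_2$. Therefore
\begin{equation}\label{e7}
\cp(K^L)\ge\frac{L^{2k}\mathcal C^2}{W}\ge L^k\Big(\mathcal C+\frac{J_L}{L}\Big).
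\end{equation}
The kernel in $J_L$ has integral $2\pi^2|\eta|$ over $\xi\in\R^3$. By Fatou's lemma,
\begin{equation}\label{e8}
\liminf_{L\to\infty}J_L\ge J:=2\pi^2(2\pi)^{-d}\int|\eta|\,|\hat c(\eta)|^2\,d\eta\in(0,\infty].
\end{equation}
Now $J$ is a positive multiple of $\iint|c(y)-c(y')|^2|y-y'|^{-k-1}dy\,dy'$. For $y\in D$ the function $c$ vanishes on a half-space at distance $\delta(y)$ from $y$. Hence $\int_Dc^2/\delta\le CJ$. The inequalities of de Saint-Venant and of Poincar\'e--Szeg\"o in $\R^3$ give $t\le Cc^5\le Cc^2$. Thus
\begin{equation}\label{e9}
\int_D\frac{t(y)}{\delta(y)}\,dy\le CJ.
\end{equation}

(b) \emph{The loss in torsion.} Let $R$ be the diameter of $K$, and let $U(\cdot,y)$ be the torsion function of $K_y$. Comparison with slabs and the maximum principle show that $U\le R^2$, and that $U(\cdot,y)$ is Lipschitz with constant $R$. Let $y\in D$, let $e\in\R^k$ be a unit vector, and choose $a\in K_{y+\delta(y)e}$. For $0<s<1$ convexity gives $(1-s)K_y+sa\subset K_{y+s\delta(y)e}$. Hence
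\begin{equation*}
U(x,y+s\delta(y)e)\ge(1-s)^2\,U\Big(\frac{x-sa}{1-s},y\Big).
\end{equation*}
It follows that $U$ is locally Lipschitz on $\R^3\times D$. Differentiating at $s=0$, for $e$ and for $-e$, we obtain $\delta|\nabla_yU|\le2U+R|\nabla_xU|$ almost everywhere. Since $\int U^2dx\le R^2t$ and $\int|\nabla_xU|^2dx=t$,
\begin{equation*}
\int_{\R^3}|\nabla_yU(x,y)|^2\,dx\le C\,\frac{t(y)}{\delta(y)^2}.
\end{equation*}
Let $\chi=\min\{1,(L\delta-1)_+\}$ on $D$, and $\chi=0$ elsewhere. The function $(\chi U)(x,y/L)$ is Lipschitz and vanishes outside the interior of $K^L$. So by \eqref{e3},
\begin{equation}\label{e10}
L^{-k}T(K^L)\ge\int_D(2\chi-\chi^2)t-L^{-2}\int|\nabla_y(\chi U)|^2\ge\mathcal T-\frac{I_L}{L},
\end{equation}
where
\begin{equation*}
I_L=C\int_Dt(y)\min\{L,L^{-1}\delta(y)^{-2}\}\,dy.
\end{equation*}
The set $\{y\in D:\delta(y)\le s\}$ has measure at most $Cs$, so $I_L$ is bounded. The minimum in the integrand is at most $1/\delta$ and tends to $0$. So if $J<\infty$, then $I_L\to0$ by \eqref{e9} and dominated convergence.

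(c) By \eqref{e7} and \eqref{e10}, for large $L$,
\begin{equation*}
L\,|K|^2\big(G(K^L)-\mathcal G(K)\big)\ge J_L\Big(\mathcal T-\frac{I_L}{L}\Big)-\mathcal CI_L.
\end{equation*}
If $J=\infty$, then $J_L\to\infty$ and $I_L$ is bounded. If $J<\infty$, then $\liminf J_L>0$ and $I_L\to0$. In both cases the right-hand side is positive for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the1}]
(i) Otherwise there is a sequence $(\Om_n)$ with $G(\Om_n)\to\mathfrak g_d$ and $b_{d-3}/b_d\to\infty$. Scale so that $b_d=1$. By \eqref{e4}, $b_{d-2}$ is bounded. Choose the coordinates $x$ along the three shortest axes of the ellipsoid and the coordinates $y$ along the others. Let $A_n$ have the entries $b_1,\dots,b_{d-3}$. Then $\overline{\Om_n}=K_n^{A_n}$, where $B_{1/d}\subset K_n\subset B_C$. By Blaschke's selection theorem a subsequence of $(K_n)$ converges to a convex body $K$. Lemmas \ref{lem1} and \ref{lem2} give, for large $L$,
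\begin{equation*}
\mathfrak g_d\le\mathcal G(K)<G(K^L)\le\mathfrak g_d,
\end{equation*}
which is absurd.

(ii) For $d=4$, part (i) bounds $b_1/b_4$ along any maximising sequence. After translations and dilations its elements lie between two fixed balls. The assertion follows from Blaschke's theorem and the continuity of $G$.
\end{proof}

The gain in \eqref{e7} has relative order at least $1/L$ because the sections are three-dimensional. For sections of higher dimension the same computation gives a smaller gain, which need not exceed the loss in \eqref{e10}. This is why the argument does not give existence for $d\ge5$.

\section{Torsion function and equilibrium potential \label{sec3}}

The next theorem concerns pairs of points on opposite sides of the boundary. Maximum principles in two variables are familiar from the study of concavity \cite{Ko,AC}, where both points lie in the same domain.

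\begin{theorem}\label{the2}
Let $\Om\subset\R^d,\,d\ge3$, be non-empty, open and bounded, with Lipschitz boundary.
\begin{enumerate}
\item[\textup{(i)}] For all $x\in\Om$ and $y\notin\overline\Om$,
\begin{equation}\label{e11}
v(y)\ge\bigg(1+\frac{|x-y|^2}{2d\,u(x)}\bigg)^{-(d-2)/2}.
\end{equation}
Equality holds if $\Om$ is a ball and $x,y$ are inverse points with respect to its boundary.
\item[\textup{(ii)}] Inequality \eqref{e2} holds $\sigma$-almost everywhere on $\partial\Om$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\Phi(s)=(1+s)^{-(d-2)/2}$, and for $y\notin\overline\Om$ let
\begin{equation*}
w(y)=\sup_{x\in\Om}\Phi\bigg(\frac{|x-y|^2}{2d\,u(x)}\bigg).
\end{equation*}
The supremum is attained at a point where $u(x)/|x-y|^2$ is maximal on $\overline\Om$. So $w$ is continuous, $0<w<1$, and $w$ vanishes at infinity. We claim that for each $y_0\notin\overline\Om$ there is a smooth function $\psi$ near $y_0$ with
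\begin{equation}\label{e12}
\psi\le w,\qquad\psi(y_0)=w(y_0),\qquad\Delta\psi(y_0)=0.
\end{equation}

Let $x_0\in\Om$ attain the supremum for $y_0$. Then $\nabla u(x_0)=2u(x_0)(x_0-y_0)/|x_0-y_0|^2$. In particular $\nabla u(x_0)\ne0$, and
\begin{equation}\label{e13}
y_0=x_0-\frac{2u(x_0)\nabla u(x_0)}{|\nabla u(x_0)|^2}.
\end{equation}
Choose the origin so that $x_0=-d\,\nabla u(x_0)$, and put
\begin{equation*}
R^2=|x_0|^2+2d\,u(x_0),\qquad u_0(x)=\frac{R^2-|x|^2}{2d},\qquad f=u-u_0.
\end{equation*}
Then $f$ is harmonic in $\Om$, with $f(x_0)=0$ and $\nabla f(x_0)=0$. Let $y^*=R^2y/|y|^2$. By \eqref{e13}, $y_0^*=x_0$. A direct computation gives
\begin{equation}\label{e14}
\frac{|y-y^*|^2}{2d\,u_0(y^*)}=\frac{|y|^2}{R^2}-1.
\end{equation}
For $y$ near $y_0$ define
\begin{equation*}
\psi(y)=\Phi\bigg(\frac{|y-y^*|^2}{2d\,u(y^*)}\bigg)
=\Phi\bigg(\Big(\frac{|y|^2}{R^2}-1\Big)\frac{u_0(y^*)}{u_0(y^*)+f(y^*)}\bigg).
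\end{equation*}
The first two properties in \eqref{e12} are clear. Since $f(y^*)=O(|y-y_0|^2)$, there is a constant $\gamma$ with
\begin{equation*}
\psi(y)=(R/|y|)^{d-2}+\gamma f(y^*)+O(|y-y_0|^3).
\end{equation*}
The first term is harmonic. The differential of $y\mapsto y^*$ is a multiple of an orthogonal matrix, and $\nabla f(x_0)=0$. So the Laplacian of $f(y^*)$ at $y_0$ is a multiple of $\Delta f(x_0)=0$. This proves \eqref{e12}.

Suppose that $w-v$ is positive somewhere. Its upper limits at $\partial\Om$ and at infinity are non-positive. Hence, for small $\varepsilon>0$, the function $w-v+\varepsilon|y|^2$ has a local maximum at some $y_0\notin\overline\Om$. By \eqref{e12} the smooth function $\psi-v+\varepsilon|y|^2$ also has a local maximum at $y_0$, although its Laplacian there is $2d\varepsilon>0$. Thus $w\le v$, which is \eqref{e11}. The assertion about balls follows from \eqref{e14}.

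(ii) Since $1-\Phi(s)\le(d-2)s/2$, part (i) gives
\begin{equation*}
u(x)\,(1-v(y))\le\frac{d-2}{4d}\,|x-y|^2.
\end{equation*}
Take $x=z-s\nu(z)$ and $y=z+s\nu(z)$ with $z\in\partial\Om$, divide by $s^2$, and let $s\downarrow0$.
\end{proof}

\section{Regular maximisers \label{sec4}}

On $\partial\Om$ we use the normalised gradients
\begin{equation*}
p=\bigg(\frac{d\,|\Om|}{(d+2)T(\Om)}\bigg)^{1/2}|\nabla u|,\qquad
q=\bigg(\frac{d\,|\Om|}{(d-2)\cp(\overline\Om)}\bigg)^{1/2}|\nabla v|,
\end{equation*}
which are identically $1$ for a ball, and the function
\begin{equation}\label{e15}
F=\frac{|\nabla u|^2}{T(\Om)}+\frac{|\nabla v|^2}{\cp(\overline\Om)}-\frac{2}{|\Om|}
=\frac{(d+2)p^2+(d-2)q^2-2d}{d\,|\Om|}.
\end{equation}
By Hadamard's formulae $F$ is the shape gradient of $\log G$. So a smooth set is critical for $G$ if and only if $F=0$. A boundary point of a convex body is \emph{exposed} if some supporting hyperplane meets the body in that point only. A boundary point which is not exposed lies on a line segment in the boundary.

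\begin{theorem}\label{the3}
Let $d\ge3$.
\begin{enumerate}
\item[\textup{(i)}] Let $\Om$ be open and bounded, with connected boundary of class $C^2$. If $\Om$ is critical for $G$ and $G(\Om)\ge G(B_1)$, then $\Om$ is a ball.
\item[\textup{(ii)}] If $\Om$ is a maximiser of \eqref{e1}, and if $\sigma$-almost every point of $\partial\Om$ is exposed, then $\Om$ is a ball. This applies in particular if $\Om$ is strictly convex.
\item[\textup{(iii)}] If $\Om$ is a maximiser of \eqref{e1} with boundary of class $C^{1,1}$, then $\Om$ is a ball.
\end{enumerate}
\end{theorem}

We need three lemmas. The first contains the application of Theorem \ref{the2}. Its second and third parts use Weinberger's function \cite{W}.

\begin{lemma}\label{lem3}
Let $\Om$ be open and bounded, and either convex or with connected $C^2$ boundary. Suppose that $G(\Om)\ge G(B_1)$.
\begin{enumerate}
\item[\textup{(i)}] At almost every point where $F=0$, one of the following alternatives holds:
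\begin{equation}\label{e16}
\textup{(A)}\quad p\ge1\ge q,\qquad\qquad\textup{(B)}\quad p^2\le\frac{d-2}{d+2}\ \text{ and }\ q^2\ge\frac{d+2}{d-2}.
\end{equation}
If $p$ and $q$ are continuous, this is true at every point where $F=0$.
\item[\textup{(ii)}] The essential supremum of $p$ is at least $1$.
\item[\textup{(iii)}] If $p\ge1$ almost everywhere, then $\Om$ is a ball.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{e2},
\begin{equation}\label{e17}
p^2q^2\le\frac{G(B_1)}{G(\Om)}\le1
\end{equation}
almost everywhere, and everywhere if $p$ and $q$ are continuous. Where $F=0$ we have by \eqref{e15}
\begin{equation*}
(p^2-1)\big((d+2)p^2-(d-2)\big)=(d-2)(1-p^2q^2)\ge0.
\end{equation*}
This gives the bounds for $p$. Those for $q$ follow from $F=0$.

(ii) Let
\begin{equation*}
P=|\nabla u|^2+\frac2du=\Big|\nabla u+\frac xd\Big|^2+\Big(\frac2d(u-x\cdot\nabla u)-\frac{|x|^2}{d^2}\Big).
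\end{equation*}
The field $\nabla u+x/d$ and the last bracket are bounded and harmonic in $\Om$. So they are the integrals of their boundary values against harmonic measure. By Jensen's inequality $P$ is at most the essential supremum of $|\nabla u|^2$ on $\partial\Om$. Since $\int_\Om P=\frac{d+2}dT(\Om)$, this proves (ii).

(iii) By \eqref{e17} we have $q\le1\le p$. On the other hand \eqref{e5} gives
\begin{equation*}
\int_{\partial\Om}q\,d\sigma=\bigg(\frac{G(\Om)}{G(B_1)}\bigg)^{1/2}\int_{\partial\Om}p\,d\sigma\ge\int_{\partial\Om}p\,d\sigma.
\end{equation*}
Hence $p=1$ almost everywhere. By the proof of (ii), $P$ does not exceed its mean value, and so is constant. Since $\Delta P=2|D^2u+d^{-1}I|^2$, we conclude that $D^2u=-d^{-1}I$, and that $\Om$ is a ball.
\end{proof}

The convexity constraint allows only a weak form of the equation $F=0$. The proof is Aleksandrov's argument, which was applied to capacity by Jerison \cite{J2}.

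\begin{lemma}\label{lem4}
If $\Om$ is a maximiser of \eqref{e1}, then $\int_{\nu^{-1}(A)}F\,d\sigma=0$ for every Borel set $A\subset S^{d-1}$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be torsion, capacity or measure, and let $n=d+2$, $d-2$ or $d$ be its degree. For a convex body $K$ with support function $h_K$, let $\mu_K$ be the image under $\nu$ of $|\nabla u|^2\sigma$, $|\nabla v|^2\sigma$ or $\sigma$ respectively. It is known that $\mu_K$ depends weakly continuously on $K$, and that
\begin{equation}\label{e18}
\int h_L\,d\mu_K\ge n\,\mathcal F(K)^{1-1/n}\mathcal F(L)^{1/n}
\end{equation}
for all convex bodies $L$, with equality for $L=K$. See \cite{CF}, \cite{J1} and \cite{S} respectively. For torsion and capacity, \eqref{e18} is the infinitesimal form of Borell's Brunn--Minkowski inequalities \cite{B1,B2}.

Let $K=\overline\Om$, let $\psi$ be continuous on $S^{d-1}$, and let
\begin{equation*}
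K_s=\{x:x\cdot\theta\le h_K(\theta)+s\psi(\theta)\text{ for all }\theta\in S^{d-1}\}.
\end{equation*}
Then $K_s\to K$ as $s\to0$. Moreover $h_{K_s}\le h_K+s\psi$, with equality almost everywhere for the surface area measure of $K_s$ \cite[Section 7.5]{S}, and hence for $\mu_{K_s}$. Applying \eqref{e18} to the pairs $(K,K_s)$ and $(K_s,K)$ gives
\begin{equation*}
\frac{s\int\psi\,d\mu_{K_s}}{n\,\mathcal F(K_s)^{1-1/n}}\le\mathcal F(K_s)^{1/n}-\mathcal F(K)^{1/n}\le\frac{s\int\psi\,d\mu_K}{n\,\mathcal F(K)^{1-1/n}}.
\end{equation*}
So $\mathcal F(K_s)$ has the two-sided derivative $\int\psi\,d\mu_K$ at $s=0$. By maximality $\int\psi(\nu)F\,d\sigma=0$ for all $\psi$, which is the assertion.
\end{proof}

The third lemma is a second order condition. It is obtained by cutting off a small cap at a point of positive curvature. Local perturbations at such a point were used in \cite{RSW} for the volume product, and in \cite{ZZ} for capacity.

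\begin{lemma}\label{lem5}
Let $\Om$ be a maximiser of \eqref{e1} of class $C^{1,1}$. Let $z\in\partial\Om$ be a point at which $\nu$ has a non-singular differential, and at which
\begin{equation}\label{e19}
\liminf_{r\downarrow0}r^{-d}\int_{\partial\Om\cap B_r(z)}|F|\,d\sigma=0.
\end{equation}
Then $(d+2)p(z)^2\ge(d-2)q(z)^2$.
\end{lemma}
\begin{proof}
By \cite[Chapter 9]{GT}, $u$ and $v$ are of class $W^{2,s}$ up to the boundary for every finite $s$. Let $\tilde v$ be an extension of $v|_{\R^d\setminus\overline\Om}$ which is locally of class $W^{2,4d}$. Then $\nabla u$ and $\nabla\tilde v$ are H\"older continuous with exponent $3/4$. Put $a=|\nabla u(z)|$ and $b=|\nabla v(z)|$.

Choose coordinates $(x',x_d)$ in which $z=0$ and $\Om$ is given near $0$ by $x_d>g(x')$. Here $g$ is convex and $C^{1,1}$, and $g(x')=Q(x')+o(|x'|^2)$ with a positive definite quadratic form $Q$. For small $r>0$ let
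\begin{equation*}
\Om_r=\Om\cap\{x_d>r^2\},\qquad S_r=\Om\setminus\Om_r,\qquad U_r=\R^d\setminus\overline{\Om_r},
\end{equation*}
and let $u_r,v_r$ be the torsion function and equilibrium potential of $\Om_r$. The cap $S_r$ lies in $B_{Cr}(0)$, and has measure $O(r^{d+1})$. Put $\varphi=(1-Q)_+$. Let $\mathcal E>0$ be the least Dirichlet integral of a function on a half-space of $\R^d$ with trace $\varphi$.

We use the following blow-up twice. Put $g_r=\max\{g,r^2\}$. The map
\begin{equation*}
(x',t)\mapsto(rx',g_r(rx')+rt)
\end{equation*}
sends $\{t=0\}$ into $\partial\Om_r$. On bounded sets its differential is $r(I+O(r))$. In these coordinates the traces of $r^{-2}u$ and $r^{-2}(\tilde v-1)$ on $\partial\Om_r$ converge uniformly to $a\varphi$ and $b\varphi$. They have uniformly bounded supports and Lipschitz constants, so they also converge in $H^{1/2}$.

(a) \emph{Torsion.} We have
\begin{equation*}
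T(\Om)-T(\Om_r)=\int|\nabla(u-u_r)|^2=\int_{S_r}|\nabla u|^2+\int_{\Om_r}|\nabla(u-u_r)|^2.
\end{equation*}
The function $u-u_r$ is harmonic in $\Om_r$, with the boundary values of $u$. We apply Dirichlet's principle with compactly supported extensions of the blown-up traces, and obtain
\begin{equation}\label{e20}
T(\Om_r)\ge T(\Om)-\int_{S_r}|\nabla u|^2-(a^2\mathcal E+o(1))r^{d+2}.
\end{equation}

(b) \emph{Capacity.} Let $\zeta=\tilde v-v_r$ on $U_r$. Then $\zeta=(\tilde v-1)\mathbf 1_{S_r}+(v-v_r)$. The last term vanishes on $\partial\Om_r$, and equals $1-v_r$ on $S_r$. An integration by parts gives
\begin{equation*}
\int_{U_r}\nabla\tilde v\cdot\nabla\zeta=\int_{S_r}|\nabla\tilde v|^2-\int_{S_r}(1-v_r)\Delta\tilde v.
\end{equation*}
Expanding $\int_{U_r}|\nabla(\tilde v-\zeta)|^2$, we find
\begin{equation*}
\cp(\overline{\Om_r})=\cp(\overline\Om)-\int_{S_r}|\nabla\tilde v|^2+\int_{U_r}|\nabla\zeta|^2+2\int_{S_r}(1-v_r)\Delta\tilde v.
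\end{equation*}
The set $\Om_r$ contains the image of $\Om$ under a homothety with ratio $1-Cr^2$ about a fixed interior point. Since $v$ is Lipschitz, $0\le1-v_r\le Cr^2$ on $S_r$. So by H\"older's inequality the last integral is at most $Cr^2|S_r|^{1-1/(4d)}=o(r^{d+2})$ in absolute value. The trace of $\zeta$ on $\partial\Om_r$ is that of $\tilde v-1$. By the blow-up and weak lower semicontinuity, $\liminf r^{-d-2}\int_{U_r}|\nabla\zeta|^2\ge b^2\mathcal E$. Hence
\begin{equation}\label{e21}
\cp(\overline{\Om_r})\ge\cp(\overline\Om)-\int_{S_r}|\nabla\tilde v|^2+(b^2\mathcal E-o(1))r^{d+2}.
\end{equation}

(c) In the integrals over $S_r$ we may replace the gradients by their values at $(x',g(x'))$. The error is $O(r^{3/2}|S_r|)=o(r^{d+2})$. The squares of these integrals are also $o(r^{d+2})$. By \eqref{e20}, \eqref{e21} and maximality,
\begin{equation*}
0\ge\log\frac{G(\Om_r)}{G(\Om)}\ge-\int F(x',g(x'))\,(r^2-g(x'))_+\,dx'
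+\bigg(\frac{b^2}{\cp(\overline\Om)}-\frac{a^2}{T(\Om)}\bigg)\mathcal Er^{d+2}-o(r^{d+2}).
\end{equation*}
By \eqref{e19} the integral is $o(r^{d+2})$ along a sequence $r\downarrow0$. So $b^2/\cp(\overline\Om)\le a^2/T(\Om)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the3}]
(i) Here $p$ and $q$ are continuous and $F=0$. Since $\partial\Om$ is connected, the same alternative in \eqref{e16} holds at all points. By Lemma \ref{lem3}(ii) it is (A). By Lemma \ref{lem3}(iii), $\Om$ is a ball.

\smallskip

(ii) Let $Y$ be a compact set of exposed points, each with a unique supporting hyperplane. Then $\nu(Y)$ is compact and $\nu^{-1}(\nu(Y))=Y$. So $\int_YF\,d\sigma=0$ by Lemma \ref{lem4}. By the hypothesis and inner regularity, $F=0$ almost everywhere. In particular $|\nabla v|$ is bounded on $\partial\Om$. Thus $v$ is a single layer potential with bounded density, and is H\"older continuous with every exponent less than $1$.

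It follows that $\partial\Om$ is $C^1$. Indeed, suppose that there are two supporting hyperplanes at $z$. Then $\Om$ lies in a wedge with opening less than $\pi$. The complement of the wedge carries a positive harmonic function which vanishes on its boundary and is homogeneous about $z$ of degree less than $1$. Shrinking this complement slightly, we find a closed cone with vertex $z$, meeting $\overline\Om$ only at $z$, which carries such a function of degree $\gamma<1$. By the maximum principle $1-v$ dominates a positive multiple of that function near $z$. This contradicts the H\"older continuity of $v$.

Take the origin in $\Om$. The inversion $x\mapsto x/|x|^2$ maps the exterior of $\Om$, together with the point at infinity, onto a bounded $C^1$ domain. The Kelvin transform of $1-v$ is a multiple of the Green function of that domain with pole at $0$. So, up to a smooth positive factor, $q$ is the corresponding Poisson kernel. Jerison and Kenig \cite{JK} proved that the logarithm of the Poisson kernel of a bounded $C^1$ domain has vanishing mean oscillation. Hence so does $\log q$.

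By \eqref{e16} the values of $\log q$ lie in two half-lines at positive distance from each other. Consider the average of $\log q$ over a surface ball of radius $r$, in a continuously weighted form. It depends continuously on the centre. Its distance from the union of the half-lines tends to $0$ with $r$, uniformly in the centre. Since $\partial\Om$ is connected, for small $r$ all these averages lie near the same half-line. Letting $r\downarrow0$ shows that one of the alternatives (A) and (B) holds almost everywhere. We conclude as in (i).

\smallskip

(iii) The functions $p,q$ and $F$ are continuous. Let $z$ be exposed, and let $A$ be a small open cap centred at $\nu(z)$. Then $\nu^{-1}(A)$ is a neighbourhood of $z$ in $\partial\Om$, and it shrinks to $z$ as $A$ shrinks. By Lemma \ref{lem4}, $F(z)=0$. So $F$ vanishes on the closure $X$ of the set of exposed points.

We show that \eqref{e19} holds at almost every $z\in X$. Let $\Gamma$ be the fundamental solution of $-\Delta$. We have $v=\Gamma*(|\nabla v|\sigma)$ and $u=\Gamma*(\mathbf 1_\Om-|\nabla u|\sigma)$. The jump relations give
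\begin{equation*}
|\nabla v|=2\mathcal K|\nabla v|,\qquad|\nabla u|=-2\,\nu\cdot\nabla(\Gamma*\mathbf 1_\Om)-2\mathcal K|\nabla u|
\end{equation*}
on $\partial\Om$, where $\mathcal K$ has the kernel $(d\omega_d)^{-1}(x-y)\cdot\nu(x)|x-y|^{-d}$. As $\nu$ is Lipschitz, this kernel is $O(|x-y|^{2-d})$. If $x$ is replaced by $x_1$ with $2|x-x_1|\le|x-y|$, it changes by $O(|x-x_1||x-y|^{1-d})$. So $\mathcal K$ maps bounded functions to functions with modulus of continuity $Cs\log(C/s)$. The field $\nabla(\Gamma*\mathbf 1_\Om)$ has such a modulus too, and therefore so does $F$. With $\rho=\dist(\cdot,X)$ we obtain, for small $r$,
\begin{equation}\label{e22}
|F|\le C\rho\log(C/\rho)\le C\big(\rho\log(1/r)+r^2\big)\qquad\text{wherever }\rho\le r.
\end{equation}
The second inequality follows by considering the cases $\rho\ge r^3$ and $\rho<r^3$.

A theorem of Marcinkiewicz \cite[Chapter I, \S2.3]{St}, applied in bi-Lipschitz charts, states that $\int_{\partial\Om}\rho(y)|y-z|^{-d}\sigma(dy)<\infty$ for almost every $z\in X$. For such $z$ the function
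\begin{equation*}
\epsilon(r)=r^{-d}\int_{\partial\Om\cap B_r(z)}\rho\,d\sigma
\end{equation*}
satisfies $\int_0^1\epsilon(r)r^{-1}dr<\infty$. Hence $\liminf_{r\downarrow0}\epsilon(r)\log(1/r)=0$. Together with \eqref{e22} this gives \eqref{e19}.

Let $Y$ be the set of points at which $\nu$ has a non-singular differential. These points are exposed. At almost every point of $Y$, Lemma \ref{lem5} and $F=0$ give $p^2\ge d/(d+2)$. This excludes (B), and so $p\ge1$ almost everywhere on $Y$.

Every neighbourhood of an exposed point is mapped by $\nu$ onto a set of positive measure. By the area formula for Lipschitz maps, it meets $Y$ in a set of positive measure. By continuity, $p\ge1$ on $X$. By Straszewicz's theorem \cite[Section 1.4]{S}, $X$ contains all extreme points of $\overline\Om$.

Finally, any $z\in\partial\Om$ is a convex combination of finitely many extreme points $z_j$ with $\nu(z_j)=\nu(z)$. The superlevel sets of $u$ are convex \cite{Ke}. Hence $u(z-s\nu(z))\ge\min_ju(z_j-s\nu(z))$ for small $s>0$. Dividing by $s$ and letting $s\downarrow0$ gives $p(z)\ge\min_jp(z_j)\ge1$. By Lemma \ref{lem3}(iii), $\Om$ is a ball.
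\end{proof}

Maximisers exist for $d=3$ by \cite{vdBB}, and for $d=4$ by Theorem \ref{the1}. In these dimensions, therefore, either the ball is a maximiser, or there is a better convex set and every maximiser has both unbounded curvature and a ruled part of positive area.

\section{Sets close to an ellipsoid \label{sec5}}

Following \cite{vdBM}, let $\mathfrak E_d(\varepsilon)$ be the class of open, convex sets of measure $\omega_d$ which lie in an ellipsoid of measure at most $(1+\varepsilon)\omega_d$. It was asked there whether the supremum of $G$ over this class is independent of $\varepsilon$ for small $\varepsilon$. The proof below follows Fuglede's method \cite{F}. For torsion and for capacity separately, expansions of this kind appear in \cite{BDV} and \cite{DMM}.

\begin{theorem}\label{the4}
Let $d\ge3$.
\begin{enumerate}
\item[\textup{(i)}] There exists $\delta_d>0$ such that every open, convex set with $B_{1-\delta_d}\subset\Om\subset B_{1+\delta_d}$ satisfies $G(\Om)\le G(B_1)$, with equality only for balls.
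\item[\textup{(ii)}] There exists $\varepsilon_d>0$ such that, for $0\le\varepsilon\le\varepsilon_d$,
\begin{equation*}
\sup\{G(\Om):\Om\in\mathfrak E_d(\varepsilon)\}=G(B_1),
\end{equation*}
and balls are the only maximisers.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\langle\cdot\rangle$ denote the mean over $S^{d-1}$. After a translation and a dilation, $\Om$ has its centroid at $0$ and is given in polar coordinates by $r<e^{\phi(\theta)}$, with $\langle\phi\rangle=0$. If $\Om$ lies between centred balls of radii $r_1<r_2$, then convexity gives $|\nabla\phi|^2\le r_2^2/r_1^2-1$. So $\eta=\|\phi\|_{W^{1,\infty}}$ is small if $\delta_d$ is small. Let $\phi=\sum_{j\ge1}\phi_j$ be the expansion in spherical harmonics, and put
\begin{equation*}
M=\langle\phi^2\rangle,\qquad N=\sum_{j\ge1}j\langle\phi_j^2\rangle.
\end{equation*}
Then $M\le N\le C\eta^2$. The centroid condition $\langle e^{(d+1)\phi}\theta\rangle=0$ gives $\langle\phi_1^2\rangle\le C\eta^2M$.

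For fixed $\beta\ne0$, the harmonic function on $\{r<e^{\pm\phi}\}$ with boundary values $e^{\beta\phi}$ has Dirichlet integral
\begin{equation}\label{e23}
\beta^2d\omega_dN(1+O(\eta)).
\end{equation}
To see this, note that the map $r\theta\mapsto e^{\pm\phi(\theta)}r\theta$ has differential $I+O(\eta)$. This reduces the claim to the unit ball. There the harmonic extension $\tilde\phi$ of $\phi$ has Dirichlet integral $d\omega_dN$, and satisfies $|\tilde\phi|\le\eta$. So $e^{\beta\tilde\phi}-\beta\tilde\phi$ has Dirichlet integral $O(\eta^2N)$, and \eqref{e23} follows.

The function $f=u+|x|^2/(2d)$ is harmonic in $\Om$, with boundary values $e^{2\phi}/(2d)$. Since $\int x\cdot\nabla u=-d\,T(\Om)$, we have $T(\Om)=d^{-2}\int_\Om|x|^2-\int_\Om|\nabla f|^2$. By \eqref{e23},
\begin{equation}\label{e24}
\frac{T(\Om)}{T(B_1)}=1+\frac{(d+2)^2}2M-(d+2)N+O(\eta N).
\end{equation}
The Kelvin transform $v^*$ of $v$ is harmonic on $\{r<e^{-\phi}\}$, with boundary values $e^{(d-2)\phi}$. An integration by parts in $r$ gives
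\begin{equation*}
\cp(\overline\Om)=(d-2)d\omega_d\langle e^{(d-2)\phi}\rangle+\int_{\{r<e^{-\phi}\}}|\nabla v^*|^2.
\end{equation*}
By \eqref{e23},
\begin{equation}\label{e25}
\frac{\cp(\overline\Om)}{\cp(\overline{B_1})}=1+\frac{(d-2)^2}2M+(d-2)N+O(\eta N).
\end{equation}
Moreover $|\Om|/\omega_d=1+\frac12d^2M+O(\eta N)$, and $N-M\ge\frac12(N-\langle\phi_1^2\rangle)$. So by \eqref{e24} and \eqref{e25},
\begin{equation*}
\log\frac{G(\Om)}{G(B_1)}=-4(N-M)+O(\eta N)\le-N
\end{equation*}
for small $\eta$. If $N=0$, then $\Om$ is a ball.

(ii) Otherwise there are $\varepsilon_n\to0$ and sets $\Om_n\in\mathfrak E_d(\varepsilon_n)$, not balls, with $G(\Om_n)\ge G(B_1)$. Let $E_n\supset\Om_n$ be the corresponding ellipsoids. By monotonicity $G(E_n)\ge(1+\varepsilon_n)^{-2}G(B_1)$.

Let $c_1,\dots,c_d$ be proportional to the inverse squares of the semi-axes of an ellipsoid $E$, with $\sum c_i=d$. The proof of Theorem 2 in \cite{vdBM} shows that
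\begin{equation*}
\frac{G(B_1)}{G(E)}=\frac{d-2}2\int_0^\infty\prod_{i=1}^d(1+c_it)^{-1/2}\,dt.
\end{equation*}
By Fatou's lemma the right-hand side is lower semicontinuous on the closed simplex $\{c_i\ge0,\ \sum c_i=d\}$. By the inequality of the means it exceeds $1$ unless all $c_i$ equal $1$. Hence, after translations, $E_n\to B_1$. Since $\Om_n\subset E_n$ is convex and has measure $\omega_d$, also $\Om_n\to B_1$ in the Hausdorff metric. This contradicts (i).
\end{proof}

\end{document}
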